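\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Exponential mixing of contact Anosov flows by a doubling inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Liverani's theorem that contact Anosov flows mix exponentially, in every dimension and in the norm of the original statement. We show that the largest correlation $\rho(t)$ over a fixed class of observables satisfies $\rho(2t)\le C\rho(t)^2+Ce^{-ct}$, so that mixing improves itself to exponential mixing. The inequality follows from Stokes' theorem and Plancherel's theorem in a fixed flow box. The proof uses no spectral theory, Laplace transform, symbolic dynamics or microlocal analysis.
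\end{abstract}

\maketitle

\section{Introduction}

\subsection{The theorem}
Let $M$ be a closed connected Riemannian manifold of dimension $2d+1$, and let $T_t$ be the flow of a $C^2$ vector field $X$. We assume that the flow is \emph{contact Anosov}. That is, there is an invariant splitting $TM=E^s\oplus\R X\oplus E^u$ with
\[
\|dT_t|_{E^s}\|\le Ae^{-\mu t},\qquad \|dT_{-t}|_{E^u}\|\le Ae^{-\mu t}\qquad(t\ge0)
\]
for some $A,\mu>0$, and the flow preserves a $C^2$ one-form $\alpha$ such that $\alpha\wedge(d\alpha)^d$ vanishes nowhere. Let $m$ be this volume, normalized to have mass one. Functions are complex valued, and
\[
\Cov(f,g)=\int fg\,dm-\int f\,dm\int g\,dm,\qquad \mathcal L_tf=f\circ T_{-t}.
\]

We recall Liverani's norm. Fix $\lambda\in(0,\mu)$, $\beta\in(0,1)$ and $\delta>0$. Put
\[
d_s(x,y)=\int_0^\infty e^{\lambda t}\dist(T_tx,T_ty)\,dt,\qquad
H_s(\varphi)=\sup_{0<d_s(x,y)\le\delta}\frac{|\varphi(x)-\varphi(y)|}{d_s(x,y)^\beta},
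\]
and define $d_u$ and $H_u$ in the same way with $T_{-t}$ in place of $T_t$. Let $\mathcal D$ be the unit ball of the closure of $C^1(M)$ in the norm $\|\varphi\|_\infty+H_s(\varphi)$. Let $\mathcal B$ be the completion of $C^1(M)$ in the norm
\[
\|f\|_{\mathcal B}=\sup_{\varphi\in\mathcal D}\Big|\int f\varphi\,dm\Big|+H_u(f).
\]

\begin{theorem}\label{thm}
\textup{(a)} For every $\tau\in(0,1)$ there are $C,\sigma>0$ such that
\[
|\Cov(f,g\circ T_t)|\le Ce^{-\sigma t}\|f\|_{C^\tau}\|g\|_{C^\tau}\qquad(f,g\in C^\tau(M),\ t\ge0).
\]
\textup{(b)} The operators $\mathcal L_t$ form a strongly continuous group on $\mathcal B$. There are $C,\sigma'>0$ such that, for all $f\in C^1(M)$ with $\int f\,dm=0$,
\[
\|\mathcal L_tf\|_{\mathcal B}\le Ce^{-\sigma' t}\|f\|_{C^1}\qquad(t\ge0).
\]
\end{theorem}

Part (b) is the main theorem of Liverani \cite[Theorem 2.4]{Li}, stated there for $C^4$ flows and for small $\beta$ and $\delta$. He deduces (a) from it. We prove (a) first.

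\subsection{Earlier proofs}
Chernov \cite{Ch} proved stretched exponential mixing in dimension three. Dolgopyat \cite{Do} proved exponential mixing when the strong foliations are $C^1$ and not jointly integrable. For general contact Anosov flows, the proofs we know follow one of two routes.

The first is Dolgopyat's method. Liverani \cite{Li} proves a Lasota--Yorke inequality on $\mathcal B$ and quasi-compactness of the resolvent. He then bounds high powers of the resolvent by cutting long unstable manifolds into pieces and finding cancellation between pairs of pieces. Finally he inverts a Laplace transform. See \cite{BL} for an extension and \cite{DKL,DL} for recent accounts. Stoyanov \cite{St} uses a symbolic version of the method to treat Gibbs measures of $C^5$ contact Anosov flows.

The second route is microlocal. Tsujii \cite{Ts1} proved quasi-compactness of the transfer operators of $C^3$ contact Anosov flows on anisotropic Hilbert spaces built from wave packets. For $C^\infty$ flows he simplified the proof using the FBI transform \cite{Ts2}. Faure and Tsujii \cite{FT} and Nonnenmacher and Zworski \cite{NZ} gave semiclassical treatments. These works give explicit information about resonances, which our argument does not.

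\subsection{What is new}
Our contribution is the proof. Its new ingredients are an inequality for $\int FG\,dm$ in which time does not appear (Proposition~\ref{prop}), and the doubling inequality \eqref{doubling} that follows from it. Together they replace the functional analysis of both routes. No operator is iterated and no spectrum is studied. The space $\mathcal B$ appears only in Section~\ref{sec:norm}, because it is part of the statement. The one oscillatory estimate, Lemma~\ref{lem:osc}, takes place on a fixed cross-section and reduces to Plancherel's theorem. The proof needs only a $C^2$ vector field.

Several ideas are borrowed. That $f\circ T_{-t}$ and $g\circ T_t$ are nearly constant on unstable and stable leaves is the basis of Hopf's argument \cite{Ho}. The doubling inequality is modelled on the submultiplicativity of the maximal correlation of a Markov chain; see \cite{Br}. The role of the temporal distance function comes from \cite{Ch,Do}. Its computation by Stokes' theorem comes from \cite{KB,Li}; we need only a crude form, proved in Lemma~\ref{lem:phase}. Linearizing near the scale $|b|^{-1/2}$ at frequency $b$ is as in \cite{Ts1,Ts2}. Lemma~\ref{lem:osc} is an uncertainty principle between the two foliations, in the spirit of \cite{DZ}.

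\subsection{Classical facts}
We use three facts, which are also inputs to \cite{Li}. For the first two see \cite{An,AS,KH,Ma,PSW}.

\begin{itemize}
\item[(F1)] The bundles $E^s,E^u$ are H\"older continuous. They are tangent to invariant foliations $W^s,W^u$ with uniformly $C^2$ leaves. If $\dist(T_tx,T_ty)$ is small enough for all $t\ge0$ and tends to $0$, then $y$ is in the local leaf of $W^s$ through $x$. The same holds for $W^u$ with time reversed.

\item[(F2)] The local holonomies of $W^s$ and $W^u$ between uniformly transverse $C^2$ discs are uniformly H\"older and absolutely continuous. The logarithm of the Jacobian at a point is a bounded H\"older function of the point, its image, and the tangent planes $P,P'$ of the two discs at these points.\footnote{For $W^s$ this is read off from the usual formula $\sum_{n\ge0}\big(j(dT_nP)-j(dT_nP')\big)$ for the logarithm, where $j(P)=\log|\det dT_1|_P|$. The terms decay exponentially in $n$, and their Lipschitz constants grow at most exponentially.}

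\item[(F3)] The flow is mixing: $\Cov(f,g\circ T_t)\to0$ as $t\to\infty$ for all $f,g\in L^2(m)$.
\end{itemize}

Fact (F3) carries no rate. It holds because a volume-preserving Anosov flow is mixing unless $E^s\oplus E^u$ is integrable \cite{An,AS}, while here $E^s\oplus E^u$ is the contact distribution. See also \cite[Theorem 3.6]{KB}.

We write $x\lesssim y$ or $x=O(y)$ if $|x|\le Cy$, where $C$ depends only on the flow and on fixed choices such as charts and exponents. For an integer or an integer vector $n$ we put $\br n=1+\max_i|n_i|$.

\section{The doubling argument}\label{sec:doubling}

Let $\osc_uF$ be the supremum of $|F(x)-F(y)|$ over pairs of points at distance at most $1$ along a leaf of $W^u$. Define $\osc_s$ likewise. Given $\tau,\eta\in(0,1)$, put
\[
N(h)=\|h\|_{2}^{1-\eta}\,\|h\|_{C^\tau}^{\eta},\qquad
\|F\|_*=\sup\Big\{\Big|\int Fh\,dm\Big| : h\in C^\tau(M),\ N(h)\le1\Big\}.
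\]
The functional $N$ is homogeneous of degree one, and $\|h\|_2\le N(h)$.

\begin{proposition}\label{prop}
For every sufficiently small $\tau>0$ there is $\eta\in(0,1)$ such that all continuous functions $F,G$ on $M$ satisfy
\[
\Big|\int FG\,dm\Big|\lesssim \|F\|_*\|G\|_*+\|G\|_\infty\osc_uF+\|F\|_\infty\osc_sG .
\]
\end{proposition}

The point is that the weak norm $\|\cdot\|_*$ falls on both factors. We prove the proposition in Sections~\ref{sec:boxes} and~\ref{sec:proof}.

\begin{proof}[Proof of Theorem~\ref{thm}\textup{(a)}]
It suffices to treat small $\tau$. Take $\eta$ from Proposition~\ref{prop} and set
\[
\rho(t)=\sup\{|\Cov(f,g\circ T_t)| : N(f)\le1,\ N(g)\le1\}\le1 .
\]
Since $N(f)\le\|f\|_{C^\tau}$, it is enough to show that $\rho$ decays exponentially.

\emph{Step 1: $\rho(t)\to0$.} Let $\varepsilon>0$. If $N(f)\le1$, then either $\|f\|_2\le\varepsilon$ or $\|f\|_{C^\tau}\le\varepsilon^{-(1-\eta)/\eta}$. By the Arzel\`a--Ascoli theorem, $\{N\le1\}$ is therefore totally bounded in $L^2$. The bilinear forms $\Cov(f,g\circ T_t)$ have norm at most $1$ on $L^2$ and tend to $0$ pointwise by (F3). Hence they tend to $0$ uniformly on this set.

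\emph{Step 2: doubling.} Let $N(f),N(g)\le1$ and $t\ge0$, and put
\[
F=f\circ T_{-t}-\int f\,dm,\qquad G=g\circ T_t-\int g\,dm .
\]
By invariance of $m$,
\[
\int FG\,dm=\Cov(f,g\circ T_{2t}),\quad \int Fh\,dm=\Cov(f,h\circ T_t),\quad \int Gh\,dm=\Cov(h,g\circ T_t).
\]
In particular $\|F\|_*\le\rho(t)$ and $\|G\|_*\le\rho(t)$. Contraction of the leaves gives $\osc_uF\lesssim e^{-\mu\tau t}\|f\|_{C^\tau}$ and $\osc_sG\lesssim e^{-\mu\tau t}\|g\|_{C^\tau}$. So Proposition~\ref{prop} yields
\[
|\Cov(f,g\circ T_{2t})|\lesssim\rho(t)^2+e^{-\mu\tau t}\|f\|_{C^\tau}\|g\|_{C^\tau}.
\]
The left side is also at most $\|f\|_2\|g\|_2$. For nonnegative numbers, $\min(x+y,z)\le x+y^\eta z^{1-\eta}$. The last term can thus be replaced by $e^{-ct}N(f)N(g)$, where $c=\eta\mu\tau$. Taking the supremum,
\begin{equation}\label{doubling}
\rho(2t)\le C\rho(t)^2+Ce^{-ct}.
\end{equation}

\emph{Step 3: iteration.} Put $y(t)=(C+1)(\rho(t)+e^{-ct/2})$. Then \eqref{doubling} gives $y(2t)\le y(t)^2$. By Step 1 there is $t_0>0$ with $y\le 1/e$ on $[t_0,2t_0]$. Any $t\ge t_0$ is $2^nt'$ with $n\ge0$ and $t'\in[t_0,2t_0]$, and so
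\[
\rho(t)\le y(t)\le e^{-2^n}\le e^{-t/(2t_0)}.\qedhere
\]
\end{proof}

\section{Flow boxes}\label{sec:boxes}

A continuous invariant one-form vanishes on $E^s$ and $E^u$. Thus $\ker\alpha=E^s\oplus E^u$. The same remark applies to the differential of the invariant function $\alpha(X)$, which also vanishes on $X$. So $\alpha(X)$ is a nonzero constant, and we rescale $\alpha$ to make it $1$. Then $d\alpha(X,\cdot)=0$ by Cartan's formula. The invariant form $d\alpha$ vanishes on $E^s\times E^s$ and on $E^u\times E^u$, and it is nondegenerate on $\ker\alpha$. Hence it pairs $E^u$ with $E^s$ nondegenerately, and both have dimension $d$.

\subsection{Product coordinates on a cross-section}
Fix $x\in M$ and a small smooth disc $\Sigma$ through $x$ transverse to $X$. Identify $\Sigma$ with a ball in $\R^{2d}$ centred at $x=0$. Let $\alpha_\Sigma$ be the restriction of $\alpha$ to $\Sigma$, and let $\omega=d\alpha_\Sigma$. In the coordinates $(z,t)\mapsto T_tz$,
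\[
\alpha=dt+\alpha_\Sigma,\qquad dm=d\nu\,dt,
\]
where $\nu$ is a constant multiple of $|\omega^d|$.

Projecting the local leaves of $W^s$ and $W^u$ along the flow gives two transverse foliations of $\Sigma$, which we call stable and unstable. Their tangent planes $e^s_z,e^u_z\subset\R^{2d}$ are H\"older in $z$, and $\omega_z$ pairs them nondegenerately. Their holonomies satisfy (F2), as one sees by thickening the transversals in the flow direction. We take $\Sigma$ so small that each of the two plane fields is nearly constant.

For $w$ near $0$ and small $p\in e^u_w$, $q\in e^s_w$, let
\[
z_w(p,q)=(\text{stable leaf through }w+p)\cap(\text{unstable leaf through }w+q).
\]
These leaves are graphs of small slope over $e^s_w$ and $e^u_w$. So they meet in exactly one point, and $|z_w(p,q)-w|$ is comparable to $|p|+|q|$. By (F2) and transversality, $z_w$ is a homeomorphism onto a neighbourhood of $w$, and it is H\"older with H\"older inverse. In these coordinates
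\begin{equation}\label{density}
d\nu=J_w\,dp\,dq,\qquad\text{with $\log J_w$ bounded and H\"older, uniformly in $w$.}
\end{equation}
To see this, write $z=w+\xi+\zeta$ with $\xi\in e^u_w$, $\zeta\in e^s_w$, and change variables in two steps, $(\xi,\zeta)\mapsto(p,\zeta)\mapsto(p,q)$. For fixed $\zeta$, the map $\xi\mapsto p$ is a stable holonomy between parallel planes. For fixed $p$, the variable $\zeta$ parametrizes a stable leaf, and $\zeta\mapsto q$ is the unstable holonomy from that leaf to $w+e^s_w$. By (F1) and (F2), the logarithms of both Jacobians are bounded H\"older functions of $z$. Fubini's theorem gives \eqref{density}.

\subsection{Boxes}
Take $w=0$, identify $e^u_0$ and $e^s_0$ with $\R^d$, and put $J=J_0$ and
\[
\Sigma_0=\{z_0(p,q):|p|,|q|<\varepsilon_0\}.
\]
For $z=z_0(p,q)$, let $t^s(z)$ be the small time for which $T_{t^s(z)}z$ is in the local $W^s$-leaf of $z_0(p,0)$. Let $t^u(z)$ be the small time for which $T_{t^u(z)}z$ is in the local $W^u$-leaf of $z_0(0,q)$. Both functions are H\"older by (F2). Since $\alpha$ vanishes on $E^s$ and $E^u$,
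\begin{equation}\label{lift}
dt^s=-\alpha_\Sigma\ \text{ along stable leaves},\qquad dt^u=-\alpha_\Sigma\ \text{ along unstable leaves}.
\end{equation}
The difference $\Delta=t^s-t^u$ is the \emph{temporal distance function}. It vanishes at $0$.

Give the point $T_{\theta+t^s(z)}z$, where $z=z_0(p,q)$, the coordinates $(p,q,\theta)$. The \emph{box} at $x$ is
\[
U=\{|p|<\varepsilon_0,\ |q|<\varepsilon_0,\ |\theta|<2\ell\}.
\]
Here we first take $\ell<1$ small, and then $\varepsilon_0<1$ so small that $|t^s|,|t^u|<\ell/2$. By construction:
\begin{itemize}
\item the coordinate map and its inverse are H\"older;
\item the flow is translation in $\theta$, and $dm=d\nu\,d\theta=J(p,q)\,dp\,dq\,d\theta$;
\item each level set of $(p,\theta)$ lies in a local leaf of $W^s$, and each level set of $(q,\theta+\Delta(p,q))$ lies in a local leaf of $W^u$, with diameter at most $1$ in the leaf.
\end{itemize}

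We need a kernel for averaging over these level sets. Let $k$ be a constant multiple of $k_0(|p|)k_0(|q|)k_0(|\theta|)$, where $k_0\ge0$ is smooth, equals $1$ near $0$, and vanishes beyond $\frac12\min(\varepsilon_0,\ell)$. With the right constant, all $(p,q,\theta)$ in some neighbourhood $V\Subset U$ of $x$ satisfy
\begin{equation}\label{kernel}
\int k(p,q',\theta)\,dq'=1,\qquad \int k\big(p',q,\theta+\Delta(p,q)\big)\,dp'=1 .
\end{equation}

Cover $M$ by finitely many such sets $V$, and take a subordinate $C^1$ partition of unity. Convolve all its members along the flow with one smooth probability density of small support. This gives a partition of unity $\{\chi\}$, still subordinate to the cover, such that $X^j\chi\in C^1$ for all $j\ge0$.

From now on $\tau>0$ is any exponent so small that all the H\"older objects above, in all these boxes, are $\tau$-H\"older. We require this both for the Riemannian distance and for the box coordinates.

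\subsection{The temporal distance is almost bilinear}

\begin{lemma}\label{lem:phase}
Let $w$ range over a compact subset of $\Sigma_0$. There are real continuous functions $\Delta'_w,\Delta''_w$ such that, for small $r$ and $|p|,|q|\le r$, the point $z=z_w(p,q)$ satisfies
\[
z=w+p+q+O(r^{1+\tau}),\qquad
\Delta(z)=\Delta'_w(p)+\Delta''_w(q)-\omega_w(p,q)+O(r^{2+\tau}).
\]
\end{lemma}

\begin{proof}
Within distance $O(r)$ of $w$, the leaves are graphs over $e^s_w$ or $e^u_w$ with slope $O(r^\tau)$. This gives the first formula.

Let $\Gamma$ be the loop that goes straight from $w$ to $w+p$, along the stable leaf to $z$, along the unstable leaf to $w+q$, and straight back to $w$. We take the two leaf arcs to be graphs over segments. By \eqref{lift},
\[
\oint_\Gamma\alpha_\Sigma=\Big(t^s(w+p)+\int_{[w,w+p]}\alpha_\Sigma\Big)+\Big(-t^u(w+q)-\int_{[w,w+q]}\alpha_\Sigma\Big)-\Delta(z).
\]
Call the two brackets $\Delta'_w(p)$ and $\Delta''_w(q)$.

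Let $\Pi$ be the parallelogram at $w$ spanned by $p$ and $q$. Each side of $\Gamma$, parametrized by $[0,1]$, has speed $O(r)$ and stays within $O(r^{1+\tau})$ of the corresponding point of $\partial\Pi$. The straight-line homotopy between the two loops therefore has area $O(r^{2+\tau})$. By Stokes' theorem, and because $\omega$ is $C^1$,
\[
\oint_\Gamma\alpha_\Sigma=\int_\Pi\omega+O(r^{2+\tau})=\omega_w(p,q)+O(r^{2+\tau}).\qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{prop}}\label{sec:proof}

We work in one box, with its function $\chi$ from the partition of unity.

\subsection{The oscillatory estimate}

\begin{lemma}\label{lem:osc}
Let $a\in C^\tau(\Sigma)$ be supported in a fixed compact subset of $\Sigma_0$. Let $\Phi,\Psi$ be bounded continuous functions on $\Sigma_0$, with $\Phi$ constant on unstable leaves and $\Psi$ constant on stable leaves. Then for all $b\in\Z$,
\[
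\Big|\int a\,e^{ib\Delta}\,\Phi\Psi\,d\nu\Big|\lesssim\br b^{-\tau/10}\,\|a\|_{C^\tau}\|\Phi\|_{L^2(\Sigma_0)}\|\Psi\|_{L^2(\Sigma_0)} .
\]
\end{lemma}

\begin{proof}
We may assume $\|a\|_{C^\tau}=1$. For bounded $b$ the claim is the Cauchy--Schwarz inequality, so let $|b|$ be large. Define $r$ by $|b|=r^{-2-\tau/2}$. Then
\begin{equation}\label{scale}
|b|\,r^{2+\tau}=r^{\tau/2},\qquad |b|^{-d/2}\le r^{d+\tau/4},\qquad r^{\tau/4}\le|b|^{-\tau/10}.
\end{equation}
Fix a smooth function $\kappa$ supported in the unit ball of $\R^{2d}$, with integral $1$. Our integral equals $r^{-2d}\int I_w\,dw$, where
\[
I_w=\int\kappa\Big(\frac{z-w}r\Big)\,a\,e^{ib\Delta}\,\Phi\Psi\,d\nu(z).
\]
Only points $w$ within distance $r$ of the support of $a$ contribute.

We compute $I_w$ in the coordinates $z=z_w(p,q)$. The integrand is supported in a set $\{|p|,|q|\le C_0r\}$, whose image lies in a ball $B_w=B(w,C_1r)\subset\Sigma_0$. On this set $\Psi(z)=\Psi(w+p)$ and $\Phi(z)=\Phi(w+q)$. For $|p|,|q|\le C_0r$ put
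\[
u(p)=e^{ib\Delta'_w(p)}\Psi(w+p),\qquad v(q)=e^{ib\Delta''_w(q)}\Phi(w+q),
\]
and extend $u$ and $v$ by zero. By \eqref{density}, Lemma~\ref{lem:phase} and \eqref{scale},
\[
I_w=\iint\Big[a(w)J_w(0,0)\,\kappa\Big(\frac{p+q}r\Big)e^{-ib\omega_w(p,q)}+O(r^{\tau/2})\Big]u(p)v(q)\,dp\,dq .
\]
The error term contributes $O(r^{\tau/2}\|u\|_1\|v\|_1)=O(r^{d+\tau/2}\|u\|_2\|v\|_2)$.

For the main term, the pairing $\omega_w$ is uniformly nondegenerate, so Plancherel's theorem gives
\[
\Big|\iint e^{-ib\omega_w(p,q)}u(p)v(q)\,dp\,dq\Big|\lesssim|b|^{-d/2}\|u\|_2\|v\|_2 .
\]
The same bound holds with the factor $\kappa((p+q)/r)$ inserted. Indeed, this factor equals $\int\hat\kappa(\xi)e^{i\xi\cdot p/r}e^{i\xi\cdot q/r}\,d\xi$ with $\hat\kappa\in L^1$, and the two exponentials can be absorbed into $u$ and $v$. Using \eqref{scale} and then \eqref{density}, we get
\[
|I_w|\lesssim r^{\tau/4}\,r^d\|u\|_2\|v\|_2\lesssim r^{\tau/4}\|\Phi\|_{L^2(B_w)}\|\Psi\|_{L^2(B_w)} .
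\]
By Fubini's theorem, $r^{-2d}\int\|\Phi\|_{L^2(B_w)}^2\,dw\lesssim\|\Phi\|^2_{L^2(\Sigma_0)}$, and likewise for $\Psi$. The Cauchy--Schwarz inequality in $w$ and the last bound in \eqref{scale} finish the proof.
\end{proof}

\subsection{High frequencies contribute little}
All box coordinates lie in $(-\pi,\pi)$, so we may regard them as variables in $\T=\R/2\pi\Z$. For functions $\phi,\psi$ on $\T^{d+1}$ define
\[
\Lambda(\phi,\psi)=\int_U\chi(p,q,\theta)\,\phi\big(q,\theta+\Delta(p,q)\big)\,\psi(p,\theta)\,dm .
\]
By the Cauchy--Schwarz inequality, $\Lambda$ is a bounded bilinear form on $L^2(\T^{d+1})$. Put $\gamma=\tau^2/20$.

\begin{lemma}\label{lem:high}
Let $R\ge1$, and let $\phi,\psi$ be trigonometric polynomials. Suppose that one of them contains only frequencies $n\in\Z^{d+1}$ with $\br n\ge R$. Then
\[
|\Lambda(\phi,\psi)|\lesssim R^{-\gamma}\|\phi\|_2\|\psi\|_2 .
\]
\end{lemma}

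\begin{proof}
Write $\phi(q,\theta)=\sum_b\phi_b(q)e^{ib\theta}$ and $\psi(p,\theta)=\sum_c\psi_c(p)e^{ic\theta}$. Then $\Lambda(\phi,\psi)=\sum_{b,c}I_{bc}$, where
\[
I_{bc}=\int\chi_{b+c}\,e^{ib\Delta}\,\phi_b(q)\psi_c(p)\,d\nu,\qquad
\chi_l(p,q)=\int\chi(p,q,\theta)e^{il\theta}\,d\theta .
\]
Three integrations by parts in $\theta$ give $\|\chi_l\|_{C^\tau}\lesssim\br l^{-3}$, whether $\chi_l$ is viewed as a function of $z\in\Sigma$ or of $(p,q)$. We claim that
\begin{equation}\label{Ibc}
|I_{bc}|\lesssim R^{-\gamma}\br{b+c}^{-2}\|\phi_b\|_2\|\psi_c\|_2 .
\end{equation}
The lemma follows from this: apply the Cauchy--Schwarz inequality and Parseval's identity on each line $b+c=l$, and sum over $l$.

\emph{Case 1: $\max(\br b,\br c)\ge R^{\tau/2}$.} Then $\br b\br{b+c}\ge R^{\tau/2}$, so $\br b^{-\tau/10}\le R^{-\gamma}\br{b+c}$. Lemma~\ref{lem:osc} gives \eqref{Ibc}.

\emph{Case 2: $\br b,\br c<R^{\tau/2}$.} By hypothesis, the function $\phi_b(q)\psi_c(p)$ on $\T^{2d}$ then contains only frequencies $n$ with $\br n\ge R$. In $I_{bc}$ it is integrated against $K\,dp\,dq$, where
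\[
K=J\chi_{b+c}\,e^{ib\Delta},\qquad \|K\|_{C^\tau(\T^{2d})}\lesssim\br b\br{b+c}^{-3}\le R^{\tau/2}\br{b+c}^{-3}.
\]
Let $K'$ be a mollification of $K$ at scale $1/R$. By Parseval's identity, the part of $K$ with frequencies $\br n\ge R$ has $L^2$ norm
\[
\lesssim\|K-K'\|_\infty+R^{-1}\|K'\|_{C^1}\lesssim R^{-\tau}\|K\|_{C^\tau}\lesssim R^{-\tau/2}\br{b+c}^{-3}.
\]
Since $\gamma\le\tau/2$, this gives \eqref{Ibc}.
\end{proof}

\subsection{Conclusion}
Set $\eta=\gamma/(4(d+1))$. Given continuous $F$ and $G$, define
\[
F^\flat(q,\theta)=\int k(p,q,\theta)\,F\big(p,q,\theta-\Delta(p,q)\big)\,dp,\qquad
G^\flat(p,\theta)=\int k(p,q,\theta)\,G(p,q,\theta)\,dq .
\]
We regard these compactly supported functions as functions on $\T^{d+1}$. Let $(p,q,\theta)$ be in the support of $\chi$. By \eqref{kernel}, $F^\flat(q,\theta+\Delta(p,q))$ is an average of $F$ over the local $W^u$-leaf of this point, and $G^\flat(p,\theta)$ is an average of $G$ over its local $W^s$-leaf. Hence
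\begin{equation}\label{replace}
\Big|\int\chi FG\,dm-\Lambda(F^\flat,G^\flat)\Big|\le\|G\|_\infty\osc_uF+\|F\|_\infty\osc_sG .
\end{equation}

Write $F^\flat=\sum_{j\ge0}F_j$ in $L^2$, where $F_j$ is the part of the Fourier series with $2^j\le\br n<2^{j+1}$. Decompose $G^\flat=\sum_{j\ge0}G_j$ in the same way. By orthogonality and a translation in $\theta$,
\[
\|F_j\|_2^2=\int_{\T^{d+1}}F^\flat\,\overline{F_j}=\int_M Fh\,dm,\qquad
h=J^{-1}\,k(p,q,\theta+\Delta)\,\overline{F_j}(q,\theta+\Delta).
\]
The function $h$ is supported in a fixed compact subset of $U$, and we extend it by zero. It satisfies
\[
\|h\|_2\lesssim\|F_j\|_2,\qquad \|h\|_{C^\tau(M)}\lesssim\|F_j\|_{C^1}\lesssim2^{j}\,2^{(d+1)j/2}\|F_j\|_2\le2^{(d+1)j}\|F_j\|_2 .
\]
Here we applied the Cauchy--Schwarz inequality to the $O(2^{(d+1)j})$ Fourier coefficients of $F_j$, and used $d\ge1$. By the choice of $\eta$, we get $N(h)\lesssim2^{\gamma j/4}\|F_j\|_2$. Since $\|F_j\|_2^2\le\|F\|_*N(h)$, this proves the first of the bounds
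\[
\|F_j\|_2\lesssim2^{\gamma j/4}\|F\|_*,\qquad \|G_j\|_2\lesssim2^{\gamma j/4}\|G\|_* .
\]
The second follows in the same way, with $h=J^{-1}k\,\overline{G_j}(p,\theta)$. By Lemma~\ref{lem:high},
\[
|\Lambda(F^\flat,G^\flat)|\le\sum_{i,j\ge0}|\Lambda(F_i,G_j)|
\lesssim\sum_{i,j\ge0}2^{-\gamma\max(i,j)}\,2^{\gamma(i+j)/4}\,\|F\|_*\|G\|_*\lesssim\|F\|_*\|G\|_* .
\]
Combining this with \eqref{replace} and summing over the partition of unity proves Proposition~\ref{prop}. The proof of Theorem~\ref{thm}(a) is complete. \qed

\section{Liverani's norm: proof of Theorem~\ref{thm}(b)}\label{sec:norm}

\subsection{The group}
The maps $T_t$ with $|t|\le1$ are uniformly Lipschitz. Restricting the integrals that define $d_s$ and $d_u$ to $[t,t+1]$ therefore gives
\begin{equation}\label{dyn}
\dist(T_tx,T_ty)\lesssim e^{-\lambda t}d_s(x,y),\qquad \dist(T_{-t}x,T_{-t}y)\lesssim e^{-\lambda t}d_u(x,y)\qquad(t\ge0).
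\end{equation}
The second bound implies
\begin{equation}\label{Hu}
H_u(\mathcal L_tf)\lesssim e^{-\lambda t}\|f\|_{C^1}\qquad(t\ge0).
\end{equation}
In particular $\|f\|_{\mathcal B}\lesssim\|f\|_{C^1}$.

Let $\dist_s$ be the distance along leaves of $W^s$. Since $\lambda<\mu$, we have $d_s\lesssim\dist_s$. Conversely, suppose $d_s(x,y)\le\delta$. By \eqref{dyn} and (F1), there is a time $t_1$, independent of $x$ and $y$, such that $T_{t_1}y$ is in the local $W^s$-leaf of $T_{t_1}x$. On a local leaf $\dist_s$ is comparable to $\dist$. Applying $T_{-t_1}$ gives $\dist_s(x,y)\lesssim d_s(x,y)$.

By cutting paths in leaves into boundedly many pieces, we see that $H_s$ is equivalent to the seminorm
\[
\sup_{0<\dist_s(x,y)\le1}\frac{|\varphi(x)-\varphi(y)|}{\dist_s(x,y)^\beta},
\]
and that composition with $T_t$, $|t|\le1$, increases this seminorm by at most a constant factor. The same holds for $H_u$. Since $\int(\mathcal L_tf)\varphi\,dm=\int f\,(\varphi\circ T_t)\,dm$, it follows that $\|\mathcal L_tf\|_{\mathcal B}\lesssim\|f\|_{\mathcal B}$ for $|t|\le1$. So the $\mathcal L_t$ extend to a locally bounded group on $\mathcal B$. For $f\in C^1$ we have $\mathcal L_tf\to f$ in $C^1$ as $t\to0$, hence also in $\mathcal B$. By density the group is strongly continuous.

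\subsection{The decay}
Let $\int f\,dm=0$, $\|f\|_{C^1}\le1$, $t\ge0$ and $F=\mathcal L_tf$. In view of \eqref{Hu}, it remains to bound $\int\chi F\varphi\,dm$ in each box, uniformly in $\varphi\in\mathcal D$. In box coordinates this integral is $\int F\psi\,dp\,dq\,d\theta$, where $\psi=\chi J\varphi$.

The function $\psi$ is bounded and supported in a fixed compact subset of $U$. It is uniformly $\beta\tau$-H\"older in $q$, because varying $q$ moves a point along a leaf of $W^s$. The function $F$ is bounded and $\tau$-H\"older in $(p,\theta)$, uniformly in $t\ge0$. Indeed, the level sets of $q$ are tangent to $E^u\oplus\R X$, where $dT_{-t}$ is uniformly bounded.

Let $S'$ and $S''$ be convolution with smooth, even, compactly supported probability densities at a small scale $\varepsilon$, in the variables $q$ and $(p,\theta)$ respectively. With respect to $dp\,dq\,d\theta$,
\[
\int F\,(\psi-S''S'\psi)=\int F\,(\psi-S'\psi)+\int(F-S''F)\,S'\psi=O(\varepsilon^{\beta\tau}).
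\]
The function $g=J^{-1}S''S'\psi$, extended by zero to $M$, satisfies $\|g\|_{C^\tau}\lesssim\varepsilon^{-1}$. By part (a),
\[
\int F\,S''S'\psi\,dp\,dq\,d\theta=\int Fg\,dm=\Cov(f,g\circ T_t)=O(\varepsilon^{-1}e^{-\sigma t}).
\]
Take $\varepsilon$ to be a small constant times $e^{-\sigma t/2}$, and sum over the boxes. Together with \eqref{Hu}, this gives $\|\mathcal L_tf\|_{\mathcal B}\lesssim e^{-\sigma't}$ with $\sigma'=\min(\lambda,\beta\tau\sigma/2)$. \qed

\end{document}
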